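\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\hq}{/\!/}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The homotopy type of geometric cobordism categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the weak homotopy type of the cobordism category of $d$-manifolds with the geometric structure described by an arbitrary equivariant sheaf $\F$. No flexibility is assumed, and the ambient dimension may be finite. The answer is the realization of a simplicial space whose terms are loop spaces of Thom spaces built from $\F(\R^d)$. Ayala stated a formula in which one realizes first and takes loops afterwards. We show that it is false in general once $d\geq 2$, and we give a necessary and sufficient condition for it in infinite ambient dimension. The condition is settled in every dimension for flat connections with compact connected structure group and for metrics of constant curvature, both on oriented manifolds.
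\end{abstract}

\section{Introduction}

\subsection{Context}

Galatius, Madsen, Tillmann and Weiss \cite{GMTW} showed that the cobordism category of $d$-manifolds with a tangential structure has as its classifying space an infinite loop space of a Thom spectrum. For cobordisms embedded in $\R^N$ the corresponding theorem is proved in \cite{GRW} and \cite{RW}. Ayala \cite{Ay} introduced a category $\Cob^\F_{d,N}$ for every equivariant sheaf $\F$, which allows rigid structures such as flat connections and holomorphic maps. His main theorem asserts, for all $\F$, a weak equivalence
\begin{equation}\label{eq:ayala}
B\Cob^\F_{d,N}\simeq \Omega^{N-1}Th(p_\F^*\gamma^\perp_{d,N}),
\end{equation}
where $p_\F$ is the bundle with fiber $\F(\R^d)$ over the Grassmannian $Gr_{d,N}$.

In this generality \eqref{eq:ayala} is false. Take $d=2$ and $N=\infty$, and let $\F(W)$ be the space of maps $f:W\to S^1$ with $df=0$. This is the solution sheaf of an invariant differential relation, so it is among the examples of \cite[\S2]{Ay}. An object of the category is a union of circles, each labeled by a point of $S^1$. It bounds a union of labeled discs, so the left side of \eqref{eq:ayala} is connected. The right side has
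\[
\pi_0=\pi_{-1}(MTO(2)\wedge S^1_+)=\mathfrak N_1(S^1)=\Z/2 .
\]
The sheaf of all continuous maps to $S^1$ has an equivalent value on $\R^2$ and does satisfy \eqref{eq:ayala}. So no general formula can depend only on the weak homotopy type of the $O(d)$-space $\F(\R^d)$.

The related results known to us are of three kinds. Sadykov \cite{Sad}, Dotto \cite{Dot} and Kupers \cite{Kup} prove h-principles by cobordism or delooping methods, under hypotheses of openness or flexibility. Grady and Pavlov \cite[\S5]{GP2} allow arbitrary geometric structures, but treat the fully extended bordism category. Cohen, Galatius and Kitchloo \cite{CGK} treat flat connections on surfaces. This paper computes $B\Cob^\F_{d,N}$ itself, for every $\F$.

\subsection{Statements of results}

Let $\xi$ be a vector bundle of rank $d$ over a space $X$. Write $Th_N(\xi)$ for the Thom space of $\gamma^\perp_{d,N}$ over the homotopy pullback $X\times_{BO(d)}Gr_{d,N}$. These spaces form the Thom spectrum $MT\xi=X^{-\xi}$.

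Let $\F$ be an equivariant sheaf on $d$-manifolds. Write $\F_p$ for the \emph{set} of $\Delta^p$-families of $\F$-structures on $\R^d$. It is acted on by the \emph{discrete} monoid $\mathcal E_p$ of smooth $\Delta^p$-families of embeddings $\R^d\to\R^d$. The homotopy orbits form a simplicial space, and
\[
\big|\,[p]\mapsto \F_p\hq\mathcal E_p\,\big|\ \simeq\ \F(\R^d)\hq O(d)
\]
because $|\mathcal E_\bullet|\simeq O(d)$. Let $\xi_\F$ be the tautological bundle over the right side, and let $\xi_p$ be its pullback to $\F_p\hq\mathcal E_p$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every equivariant sheaf $\F$ and every $N$ there is a weak homotopy equivalence, natural in $\F$,
\[
B\Cob^\F_{d,N}\ \simeq\ \big|\,[p]\mapsto\Omega^{N-1}Th_N(\xi_p)\,\big| .
\]
\end{theorem}

The right side of \eqref{eq:ayala} is $\Omega^{N-1}|Th_N(\xi_\bullet)|$. Exchanging realization and loops therefore gives a \emph{comparison map}
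\[
c:B\Cob^\F_{d,N}\longrightarrow\Omega^{N-1}Th_N(\xi_\F).
\]
It is the map induced by passing from geometric to tangential structures (Remark~\ref{rem:forget}). For $N=\infty$ we drop $N$ from the notation and put $MT\F(d)=MT\xi_\F$. Truncating each $MT\xi_p$ gives a cofibration sequence of spectra
\[
mt\F(d):=|\tau_{\geq-1}MT\xi_\bullet|\longrightarrow MT\F(d)\longrightarrow R\F(d):=|\tau_{\leq-2}MT\xi_\bullet| .
\]

\begin{theorem}[Main Theorem, $N=\infty$]\label{thm:stable}
For every equivariant sheaf $\F$,
\[
B\Cob^\F_d\simeq\Omega^{\infty-1}mt\F(d).
\]
The map $c:B\Cob^\F_d\to\Omega^{\infty-1}MT\F(d)$ has homotopy fiber $\Omega^\infty R\F(d)$ over the base point. It is a weak equivalence if and only if $\pi_iR\F(d)=0$ for all $i\geq-1$.
\end{theorem}

Theorem~\ref{thm:main} is the case $k=1$ of a statement about the space $D^\F_k$ of $\F$-manifolds in $\R^N$ which are unbounded in $k$ directions. We prove $|D^\F_k|\simeq|\Omega^{N-k}Th_N(\xi_\bullet)|$ for $1\leq k\leq N$, so there is again a comparison map $c_k:|D_k^\F|\to\Omega^{N-k}Th_N(\xi_\F)$.

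\begin{theorem}\label{thm:range}
\begin{enumerate}
\item If $\F$ satisfies the h-principle on open manifolds, then every $c_k$ is a weak equivalence.
\item Let $N>d$. The map $c_k$ is a weak equivalence for all $\F$ if and only if $k\geq d$.
\end{enumerate}
\end{theorem}

The case $k=d$ is the counterpart, for these spaces, of the theorem of Grady and Pavlov.

\subsection{Some examples}

In Theorems~\ref{thm:main} and \ref{thm:stable} one may replace $\xi_\bullet$ by any \emph{resolution} of $\F$ (Definition~\ref{def:res}). This makes them usable for computation.

\subsection*{Example 1: locally constant maps}

For the sheaf $lc_Y$ of locally constant maps to a space $Y$ we find
\begin{equation}\label{eq:lc}
B\Cob^{lc_Y}_d\simeq\Omega^{\infty-1}\big((\tau_{\geq-1}MTO(d))\wedge Y_+\big).
\end{equation}

\subsection*{Example 2: flat connections}

Let $flat_G$ be the sheaf of orientations together with a flat principal $G$-bundle.

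\begin{theorem}\label{thm:flat}
Let $G\neq1$ be a compact connected Lie group. Forgetting the connection,
\[
B\Cob^{flat_G}_d\longrightarrow\Omega^{\infty-1}(MTSO(d)\wedge BG_+),
\]
is a weak equivalence if and only if either $d\leq2$, or $d=3$ and $G$ is semisimple. If $G$ is a torus, then for all $d$ and $q$
\[
\pi_qB\Cob^{flat_G}_d\otimes\Q\ \cong\ \bigoplus_{0\leq j\leq q}H_{q+d-1-2j}(BSO(d);\Q)\otimes H_{2j}(BG;\Q).
\]
\end{theorem}

Formula \eqref{eq:ayala} would give the same sum without the restriction $j\leq q$. The case $d=3$, $G=SO(3)$ shows that the hypothesis of Theorem~\ref{thm:range}(1) is not necessary, since the nontrivial bundle over $S^2\times\R$ has no flat connection.

\subsection*{Example 3: constant curvature}

For $\kappa\in\R$ and $d\geq2$, let $met_\kappa$ be the sheaf of orientations together with a Riemannian metric of constant sectional curvature $\kappa$.

\begin{theorem}\label{thm:curv}
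Forgetting the metric, $B\Cob^{met_\kappa}_d\to\Omega^{\infty-1}MTSO(d)$, is a weak equivalence if and only if $d\leq3$.
\end{theorem}

So hyperbolic $3$-dimensional cobordisms have the same classifying space as all oriented ones. We also show that the statement of \cite[\S8]{Ay} on holomorphic maps fails for even $d\geq4$. We do not evaluate the criterion for complex structures alone, for holomorphic curves, or for the gauge theories of $4$-manifolds.

\subsection{Strategy and organization}

The proof has two steps. The first shows that $D^\F_k$ depends only on the values of $\F$ on open manifolds, and that this dependence preserves homotopy colimits. The second shows that, on open manifolds, \emph{every} sheaf is the realization of the tangential structures $\xi_p$. The theorem of \cite{GRW} then applies in each simplicial degree.

Several of the ideas come from earlier work. The spaces $D_k^\F$ and their relation to the category are from \cite{Ay, GRW}. Phillips' theorem is used for a similar purpose in \cite{GMTW}. Resolving a geometric structure by representable ones and checking on stalks is the method of \cite{GP1}. The second step adapts Haefliger's classification of foliations on open manifolds \cite{Hae}, and Segal's description of $B\Gamma_d$ by the discrete monoid $\mathcal E_0$ \cite{Seg}; see \cite{Car} for an extension of the latter.

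Sheaves are set up in \S\ref{sec:sheaves} and the category in \S\ref{sec:cob}. The main theorem is proved in \S\ref{sec:proof}, and \S\ref{sec:compare} studies the comparison map. The examples occupy \S\ref{sec:maps} and \S\ref{sec:flat}.

\subsection{Conventions}

Throughout, $d\geq1$. Manifolds are smooth, Hausdorff, second countable and without boundary, unless stated otherwise. A manifold is \emph{Cartesian} if it is diffeomorphic to some $\R^n$. We write $\Delta^p=\{t\in\R^{p+1}\mid\sum t_i=1\}$ for the extended simplex. Realizations of simplicial spaces are homotopy colimits. Categories enriched in spaces are treated as $\infty$-categories. We argue for finite $N$; the case $N=\infty$ follows by taking colimits.

\section{Sheaves}\label{sec:sheaves}

\subsection{Smooth sets}

A \emph{smooth set} is a sheaf of sets on the category of manifolds. More generally, let $X$ be a presheaf of sets, groupoids or spaces, defined at least on Cartesian manifolds. Its realization $|X|$ is that of $[p]\mapsto X(\Delta^p)$. Realization preserves finite products and homotopy colimits. It recovers the weak homotopy type of a manifold or of a quasi-topological space. A map is a \emph{weak equivalence} if its realization is one. For each $n\geq0$ there is a \emph{stalk} $X_\circ=\colim_{r\to0}X(B^n_r)$, where $B^n_r\subset\R^n$ is the open ball of radius $r$. We use three facts.

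\begin{itemize}
\item[(S1)] \cite[\S2.4]{MW} For a smooth set $X$, concordance classes in $X(P)$ correspond to homotopy classes of maps $P\to|X|$, and likewise relative to a closed subset. A map $X\to Y$ of smooth sets is a weak equivalence if it has the following property. Given $y\in Y(P)$, a closed set $A\subset P$ and a lift of $y$ near $A$, there is $x\in X(P)$ which agrees with that lift near $A$ and whose image is concordant to $y$ relative to a neighborhood of $A$.

\item[(S2)] A map of presheaves of spaces which is a weak equivalence on every stalk is a weak equivalence. Indeed the stalks detect local weak equivalences, and realization inverts these; see \cite{Dug, ADH}.

\item[(S3)] Call $X\to Y$ \emph{soft} if $x$ in (S1) can always be chosen to lift $y$ itself. This also makes sense when $Y$ is a stack, a lift then including an isomorphism. Soft maps are stable under pullback, and they are weak equivalences. To see the latter, write $Y$ as a homotopy colimit of representable presheaves and apply (S1) to the pullback of $X$ over each of them.
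\end{itemize}

\subsection{Equivariant sheaves}

A \emph{family} is a submersion $E\to P$ with $d$-dimensional fibers. A map of families is a commutative square which is a local diffeomorphism on each fiber.

\begin{defi}
An \emph{equivariant sheaf} is a contravariant functor $\F$ from families to sets with two properties. First, $O\mapsto\F(O\to P)$ is a sheaf on $E$ for each family $E\to P$. Second, $\F(E\to P)$ is unchanged when $P$ is replaced by an open subset containing the image of $E$. For a $d$-manifold $V$ we write $\F(V)$ for the smooth set $P\mapsto\F(P\times V\to P)$.
\end{defi}

Every equivariant sheaf in the sense of \cite{Ay}, with values in spaces or in quasi-topological spaces, gives one in this sense. A structure on $E\to P$ is then a choice of structures on the fibers such that, in each product chart $B\times V\subset E$, the resulting map $B\to\F(V)$ is continuous. Pullback along local diffeomorphisms is defined by gluing.

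Two kinds of example are needed in the proof. For a $d$-manifold $V$, let $h_V(E\to P)$ be the set of smooth maps $E\to V$ which are local diffeomorphisms on the fibers. For a rank $d$ bundle $\xi$, let $\theta_\xi(E\to P)$ be the set of continuous bundle maps from the vertical tangent bundle $T^vE$ to $\xi$. Bundle maps are always isomorphisms on fibers.

\subsection{Open manifolds}

By an \emph{open manifold} we mean the interior of a compact $d$-manifold each of whose components has nonempty boundary. The empty manifold is allowed. Open manifolds form a category $\Op$ enriched in smooth sets, with morphisms $h_{V}(U)$ from $U$ to $V$. Realizing these makes $\Op$ an $\infty$-category. Each equivariant sheaf gives a presheaf $|\F|:V\mapsto|\F(V)|$ on it.

For a presheaf $F$ on $\Op$ and a functor $L$ out of $\Op$, write $F\otimes L$ for the two-sided bar construction $B(F,\Op,L)$. It preserves homotopy colimits in $F$, and $|h_V|\otimes L\simeq L(V)$.

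Rank $d$ bundles and bundle maps form the $\infty$-category of spaces over $BO(d)$. A bundle $\xi$ determines the presheaf
\[
y\xi=|\theta_\xi|:\ V\mapsto Bun(TV,\xi).
\]
The functor $y$ preserves filtered homotopy colimits, since an open manifold is homotopy equivalent to a finite complex. Its left adjoint is $F\mapsto\xi_F:=F\otimes(V\mapsto TV)$. The frame bundle of $TV$ is equivalent to $|h_V(\R^d)|$, so that of $\xi_F$ is equivalent to $F(\R^d)$ by the Yoneda lemma. Hence $\xi_{|\F|}$ is the bundle $\xi_\F$ of the introduction, and the counit $\xi_{y\xi}\to\xi$ is an equivalence.

\begin{defi}\label{def:res}
A presheaf $F$ on $\Op$ \emph{satisfies the h-principle} if the unit $F\to y\xi_F$ is an equivalence. A \emph{resolution} of $\F$ is a simplicial object $\eta_\bullet$ in rank $d$ bundles together with an equivalence $|y\eta_\bullet|\simeq|\F|$ of presheaves on $\Op$.
\end{defi}

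The space $y\xi_F(V)$ consists of the sections of the bundle over $V$ with fiber $F(\R^d)$, so this is the usual parametric h-principle. For any resolution we have $|\eta_\bullet|\simeq\xi_\F$. We quote two classical results.

\begin{theorem}[Phillips \cite{Phi}]\label{thm:phillips}
For every $d$-manifold $V$, the derivative $h_V\to\theta_{TV}$ is a weak equivalence on open manifolds.
\end{theorem}

A sheaf is \emph{microflexible} if the following holds for compact subsets $L'\subset L$ of a $d$-manifold. Given a compact family of germs of structures along $L$, every deformation of its restriction to $L'$ extends to $L$ for a short time.

\begin{theorem}[Gromov {\cite[\S2.2.2]{Gro}}; for smooth families see {\cite[Theorem 1.1]{Kup}}]\label{thm:gromov}
A microflexible equivariant sheaf satisfies the h-principle on open manifolds.
\end{theorem}

\section{The geometric cobordism category}\label{sec:cob}

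\subsection{Spaces of unbounded $\F$-manifolds}

Fix $1\leq k\leq N$ and put $J=(-1,1)$. Let $\Omega\subset P\times\R^k$ be open. An \emph{$\F$-manifold over $\Omega$} is a submanifold $E\subset\Omega\times J^{N-k}$, proper over $\Omega$, such that $E\to P$ is a family, together with an element of $\F(E\to P)$. Write $x_1:E\to\R$ for the first coordinate of $\R^k$.

Let $D^\F_k(P)$ be the set of $\F$-manifolds over $P\times\R^k$. For compact $C\subset\R^k$, let $D^\F_C(P)$ be the set of germs along $P\times C$ of $\F$-manifolds over neighborhoods of $P\times C$. Both are smooth sets.

\begin{lem}\label{lem:stretch}
If $C$ is a point, or if $k=1$ and $C$ is a compact interval, then $D^\F_k\to D^\F_C$ is soft.
\end{lem}

\begin{proof}
Choose a smooth family of embeddings $\phi_\lambda:\R^k\to\R^k$, $\lambda\geq0$, with $\phi_0=id$. We require that $\phi_\lambda$ have image within distance $1/\lambda$ of $C$, and that it be the identity near $C$, locally uniformly in $\lambda$.

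A germ along $P\times C$ and a lift near $A$ glue, after shrinking, to an $\F$-manifold over $\Omega\cup(O\times\R^k)$. Here $\Omega\supset P\times C$ and $O\supset A$ are open. Choose a smooth $\lambda:P\to[0,\infty)$ which vanishes near $A$ and is so large outside $O$ that $(p,x)\mapsto(p,\phi_{\lambda(p)}x)$ has image in this union. Pulling back along this map gives the required lift.
\end{proof}

\subsection{The category}

We recall the definition from \cite[\S3]{Ay}, identifying $\R^{N-1}$ with $J^{N-1}$. An object of $\Cob^\F_{d,N}$ consists of a number $a$, a closed $(d-1)$-manifold $M\subset J^{N-1}$, and a germ along $\{a\}\times M$ of an $\F$-structure on $\R\times M$. A nonidentity morphism is a collared cobordism in $[a_0,a_1]\times J^{N-1}$, $a_0<a_1$, with a germ of an $\F$-structure along it. The numbers are discrete parameters.

Thus $B\Cob^\F_{d,N}$ is the realization of a semi-simplicial smooth set $\mathcal N_\bullet$. An element of $\mathcal N_q$ consists of numbers $a_0<\dots<a_q$ and an element of $D^\F_{[a_0,a_q]}$ whose underlying manifold is cylindrical near each level $a_i$. In \cite{Ay} the submanifolds vary continuously rather than smoothly. This gives the same weak homotopy type: in both versions the $q$-simplices form a fiber bundle, with fiber $\F(W)$ over $W$, over those of the category without structure, and smooth approximation applies to the base.

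\begin{lem}\label{lem:nerve}
There is a natural weak equivalence $B\Cob^\F_{d,N}\simeq|D_1^\F|$.
\end{lem}

\begin{proof}
Define $\mathcal N^\pitchfork_q$ like $\mathcal N_q$, but require only that each $a_i$ be a regular value of $x_1$ on every fiber. Define $D^\pitchfork_q$ in the same way, using $D_1^\F$ in place of germs. Consider
\[
\mathcal N_\bullet\longrightarrow\mathcal N^\pitchfork_\bullet\longleftarrow D^\pitchfork_\bullet\longrightarrow D_1^\F .
\]
The middle map is levelwise soft by Lemma~\ref{lem:stretch}.

For the right map, pass to a stalk. By properness, the fiber over a germ of a family is the complex of finite increasing sequences of regular values of $x_1$ on the central fiber. It is nonempty by Sard's theorem, hence contractible. So (S2) applies.

For the left map we use (S1) in each degree. Let $a=a_i$. For a small function $\epsilon:P\to(0,\infty)$, the normalized fiberwise gradient flow of $x_1$ parametrizes $\{|x_1-a|<\epsilon\}\subset E$ as $(t,m)\mapsto(t,e(t,m))$, where $m\in x_1^{-1}(a)$. Let $\beta:\R\to[0,1]$ be supported in $(-1,1)$ and equal to $1$ near $0$. Then
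\[
(t,m)\longmapsto\Big(t,\ e\big(t-s\,\beta(\tfrac{t-a}{\epsilon})(t-a),\,m\big)\Big),\qquad s\in[0,1],
\]
is an isotopy of embeddings of the same family $E\to P$, and it carries the $\F$-structure along. It ends at a manifold which is cylindrical near $a$. Near $A$ it is stationary, provided $\epsilon$ is smaller there than the width of the given cylinders.
\end{proof}

\subsection{Tangential structures}

Put $\Lambda(\xi)=\Omega^{N-k}Th_N(\xi)$. We regard $\Lambda$ also as the functor $V\mapsto\Lambda(TV)$ on $\Op$.

\begin{theorem}[{\cite[\S2.4, Theorems 3.13 and 3.22]{GRW}}]\label{thm:grw}
For $1\leq k\leq N$ there is a weak equivalence $|D_k^{\theta_\xi}|\simeq\Lambda(\xi)$, natural in $\xi$.
\end{theorem}

The equivalence is a zig-zag of three maps: the inclusion of smooth families into continuous ones, translation in the last $N-k$ coordinates, and the inclusion of affine planes among all submanifolds. Each commutes with continuous families of bundle maps $\xi\to\xi'$. So the naturality holds on the $\infty$-category of bundles.

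\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduction to open manifolds}

Let $W=E_{p}$ be a fiber of an $\F$-manifold over a neighborhood of $P\times\{0\}$. Its \emph{slice} is the compact set $Z=W\cap(\{0\}\times J^{N-k})$. A submersion is trivial near a compact subset of a fiber. Together with properness this gives the following.

\begin{itemize}
\item[($\dagger$)] Some neighborhood of $Z$ in $E$ is a product over a neighborhood of $p$. In it, the sets $B\times U$, with $B\ni p$ and $U\supset Z$ open, form a neighborhood basis of $Z$. So do the preimages in $E$ of the neighborhoods of $(p,0)\in P\times\R^k$.
\end{itemize}

Call $W$ \emph{good} if $Z$ contains no component of $W$. In that case $Z$ has a basis of neighborhoods in $W$ which belong to $\Op$. To find them, delete from each component a point outside $Z$, and take interiors of compact codimension zero neighborhoods of $Z$ in what remains. Conversely, $W$ is good if $Z$ has one neighborhood in $\Op$. Let $D'\subset D_k^\F$ and $\widehat D^\F\subset D^\F_{\{0\}}$ consist of the elements all of whose fibers are good.

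\begin{lem}\label{lem:good}
The maps $D_k^\F\leftarrow D'\to\widehat D^\F$ are weak equivalences.
\end{lem}

\begin{proof}
The second map is soft by Lemma~\ref{lem:stretch}. For the first we use (S1). Let $E\in D_k^\F(P)$ be good over a closed neighborhood $A'$ of $A$. Choose $\rho:P\to[0,1]$ equal to $0$ near $A$ and to $1$ outside $A'$. For a function $u:E\to\R$, change the embedding of $E$ by replacing $x_1$ with $x_1+s\rho u$, $s\in[0,1]$. The family $E\to P$ and its $\F$-structure are not changed.

If $u$ is small in the strong $C^1$ topology, this is a concordance in $D_k^\F$, stationary near $A$. By ($\dagger$), the fibers over $A'$ remain good when $u$ is small enough. Let $m=\dim E$. In $J^m(E,\R)$, the jets whose restriction to the fiber vanishes form a submanifold of codimension $\binom{m+d}{d}>m$. By jet transversality we can choose $u$ so that the jet of $x_1+u$ avoids it. Then $x_1+u$ vanishes on no open subset of a fiber. So at $s=1$ the fibers outside $A'$ are good as well.
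\end{proof}

Pulling back structures along maps to $V$ gives a natural map in the next statement.

\begin{prop}\label{prop:coend}
The map $|\F|\otimes\big(V\mapsto|D_k^{h_V}|\big)\to|D_k^\F|$ is a weak equivalence. In particular, a morphism of sheaves which is a weak equivalence on open manifolds induces a weak equivalence on $D_k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:good} we may replace $D_k$ by $\widehat D$. The map is then the realization of the map to $\widehat D^\F$ from the simplicial presheaf
\[
[q]\longmapsto\coprod_{V_0,\dots,V_q\in\Op}\F(V_q)\times h_{V_q}(V_{q-1})\times\dots\times h_{V_1}(V_0)\times\widehat D^{h_{V_0}} .
\]
By (S2) it is enough to consider one stalk. Taking stalks of morphisms turns $\Op$ into an ordinary category $\Op_\circ$, and $\F$ into a presheaf of sets $\F_\circ$ on it.

Both sides map to the set of germs of underlying families $E$. Fix such a germ, let $Z$ be the slice of its central fiber, and fix a product structure as in ($\dagger$). For any sheaf $\G$, the part of $\widehat D^\G_\circ$ over $E$ is then $\colim_U\G(U)_\circ$, where $U$ runs through the neighborhoods of $Z$ which belong to $\Op$. Over $E$ our map is therefore the filtered colimit of the maps
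\[
B\big(\F_\circ,\Op_\circ,\Op_\circ(U,-)\big)\longrightarrow\F_\circ(U).
\]
Each of these is a weak equivalence, as the identity of $U$ provides an extra degeneracy.
\end{proof}

\begin{cor}\label{cor:res}
There is a natural equivalence $|D_k^\F|\simeq|\F|\otimes\Lambda$. For every bundle $\xi$ the canonical map $y\xi\otimes\Lambda\to\Lambda(\xi)$ is an equivalence. Consequently, every resolution $\eta_\bullet$ of $\F$ gives
\[
|D_k^\F|\simeq|\Lambda(\eta_\bullet)| .
\]
\end{cor}

\begin{proof}
Theorem~\ref{thm:phillips}, the last sentence of Proposition~\ref{prop:coend}, and Theorem~\ref{thm:grw} give equivalences $|D_k^{h_V}|\simeq|D_k^{\theta_{TV}}|\simeq\Lambda(TV)$, natural in $V$. This proves the first claim. For $\F=\theta_\xi$ the equivalence of Proposition~\ref{prop:coend} factors as
\[
y\xi\otimes|D_k^{h_V}|\xrightarrow{\ \simeq\ }y\xi\otimes|D_k^{\theta_{TV}}|\longrightarrow|D_k^{\theta_\xi}| .
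\]
So the last arrow is an equivalence, which is the second claim by the naturality in Theorem~\ref{thm:grw}. Finally, $|y\eta_\bullet|\otimes\Lambda\simeq|y\eta_\bullet\otimes\Lambda|\simeq|\Lambda(\eta_\bullet)|$.
\end{proof}

\subsection{Resolving a sheaf by tangential structures}

It remains to prove the following substitute for the h-principle, which holds for all sheaves.

\begin{theorem}\label{thm:resolution}
For every equivariant sheaf $\F$, the simplicial bundle $\xi_\bullet$ is a resolution. That is, $|\F(V)|\simeq|Bun(TV,\xi_\bullet)|$, naturally in $\F$ and in the open manifold $V$.
\end{theorem}

\subsubsection*{Passing to stalks}

For Cartesian $P$, let $\mathsf C_P$ be the following ordinary category. Its objects are pairs $(V,g)$ with $V\in\Op$ and $g\in\F(V)(P)$. A morphism $(V,g)\to(V',g')$ is an element $\phi\in h_{V'}(V)(P)$ with $\phi^*g'=g$. Let $\mathsf E_P\subset\mathsf C_P$ be the subcategory in which $V=\R^d$ and $\phi$ is a family of embeddings.

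For any smooth set $X$ there are maps $X(P)\to|X(P\times-)|\xleftarrow{\simeq}|X|$, compatible with products. They give a functor $\mathsf C_P\to\Op$ of $\infty$-categories, natural in $P$. For the balls $B^n_r$ it is equivalent to evaluation at the center, compatibly as $r$ varies. Put
\[
F_P=\hocolim_{(V,g)\in\mathsf C_P}|h_V|,\qquad
\zeta_P=\hocolim_{(V,g)\in\mathsf C_P}TV,\qquad
\xi_P=\hocolim_{\mathsf E_P}T\R^d .
\]
Then $\zeta_P=\xi_{F_P}$, and $\xi_{\Delta^p}$ is the bundle $\xi_p$ of the introduction. Realization preserves finite products. So realizing the bar construction for $F_P$ in the variable $P$ gives $|\F|\otimes(V\mapsto|h_V|)\simeq|\F|$. By (S2), Theorem~\ref{thm:resolution} will follow once we show that
\begin{equation}\label{eq:stalks}
F_P\longrightarrow y\zeta_P\longleftarrow y\xi_P
\end{equation}
are equivalences on stalks.

Fix $n$, and write $\mathsf E\subset\mathsf C$ for the stalks of the two categories. A morphism $\phi$ acts on underlying manifolds through its value $\phi_0$ at $0\in\R^n$. Since $y$ preserves filtered colimits, two things must be shown: $\xi_\circ\to\zeta_\circ$ is an equivalence, and $F_\circ=\hocolim_{\mathsf C}|h_V|$ satisfies the h-principle.

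\subsubsection*{A Haefliger groupoid}

Define a groupoid $\Gamma$ as follows. An object is a point $x\in\R^d$ with a germ $g$ at $(0,x)$ of an $\F$-structure on the family $\R^n\times\R^d\to\R^n$. An arrow $(x,g)\to(x',g')$ is a germ $\phi$ at $(0,x)$ of an $\R^n$-family of local diffeomorphisms of $\R^d$ such that $\phi_0(x)=x'$ and $\phi^*g'=g$. In the sheaf topology, the spaces $\Gamma_0$ of objects and $\Gamma_1$ of arrows are locally homeomorphic to $\R^d$. They need not be Hausdorff or second countable. In this way $\Gamma$ is a smooth \'etale groupoid.

Let $\X$ be its stack. A map $Y\to\X$ is presented by an open cover of $Y$ and a cocycle of smooth maps $\gamma_{ij}:Y_i\cap Y_j\to\Gamma_1$. It is \emph{\'etale} if the maps $\gamma_{ii}:Y_i\to\Gamma_0$ are local diffeomorphisms. Each object $(V,g)$ of $\mathsf C$ gives an \'etale map $V\to\X$, and these form a cocone on $\mathsf C$. We record three properties.

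\begin{itemize}
\item[(a)] Let $(V,g),(V',g')\in\mathsf C$. By the definition of $\Gamma$, a map $V\to V'$ over $\X$ is the same as a germ along $\{0\}\times V$ of a family $\phi$ of local diffeomorphisms with $\phi^*g'=g$. Over a relatively compact open submanifold of $V$ in $\Op$ it therefore determines a morphism of $\mathsf C$.

\item[(b)] Every \'etale map $U\to\X$ is isomorphic, near a given compact set, to one defined by a structure on $B^n_r\times U'\to B^n_r$, with $U'\subset U$ open. Indeed it is locally of this form. Its local presentations form a torsor under the sheaf of germs along $\{0\}\times U$ of families $\phi$ with $\phi_0=id$. In a chart such a germ can be cut off, as $x+\rho(x)(\phi_p(x)-x)$. So the torsor is locally a soft sheaf, hence soft, and it has a global section. This is a germ of a structure along $\{0\}\times U$.

\item[(c)] Let $f:Y\to\X$ be any map and $V\to\X$ an \'etale map. Lifts of $f$ to $V$ are sections of a local homeomorphism to $Y$. So a lift over a compact subset of $Y$ extends to a unique germ of a lift along that subset.
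\end{itemize}

For $U\in\Op$, let $h_\X(U)$ be the stack whose value on $Q$ is the groupoid of maps $Q\times U\to\X$ which are \'etale on each $\{q\}\times U$.

\begin{lem}\label{lem:stack}
The maps
\[
\hocolim_{\mathsf C}h_V(U)\to h_\X(U),\qquad \hocolim_{\mathsf C}V\to\X,\qquad \hocolim_{\mathsf E}\R^d\to\X
\]
are weak equivalences.
\end{lem}

\begin{proof}
We use (S2), taking stalks at the origin of a new parameter space $Q=\R^m$. On stalks each map is the nerve of a functor to a groupoid. By Quillen's Theorem A it suffices to show that the comma category over each object $f$ is contractible. In each case we exhibit a tower $e_1\leftarrow e_2\leftarrow\cdots$ in the comma category with $\colim_iHom(e_i,e)=*$ for all $e$. The category is then cofiltered, hence contractible.

For the first map, let $K\subset U$ be a compact core, the complement of an open collar. It has a neighborhood basis whose inclusions into $U$ are isotopy equivalences. So we may replace maps on $U$ by their germs along $K$, on both sides. Now $f$ is a germ along $\{0\}\times K$ of a map $Q\times U\to\X$. An object $e$ of the comma category is an object $(V,g)\in\mathsf C$ with a lift of $f$ to $V$.

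By (b), the restriction of $f$ to $0\in Q$ is isomorphic to an object $(U_1,g_1)$ with $K\subset U_1\subset U$. By (c), the inclusion $K\subset U_1$ extends uniquely to a lift of $f$. This defines $e_1$, and restricting to a decreasing neighborhood basis $U_i\in\Op$ of $K$ defines the $e_i$. Given $e$, the restriction of its lift to $0\in Q$ is a germ along $K$ of a map $U_1\to V$ over $\X$. By (a) it comes from a morphism $(U_i,g_1)\to(V,g)$ for large $i$, which is unique after increasing $i$. By (c) this morphism respects the lifts of $f$. Every morphism $e_i\to e$ induces this same germ along $K$. So the tower has the required property.

For the other two maps, $f$ is a germ at $0$ of a map $Q\to\X$. Choose an isomorphism of $f(0)$ with an object $(x,g_1)$ of $\Gamma$. Take a decreasing basis of small discs about $x$, each identified with $\R^d$ and carrying $g_1$. By (c) they form a tower in either comma category. The value at $0$ of a lift of $f$ to $(V,g)$ is a germ at $(0,x)$ of a family of local diffeomorphisms into $V$ which pulls $g$ back to $g_1$. On a small enough disc this is a family of embeddings. As before it gives a morphism from the tower, unique after shrinking the disc.
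\end{proof}

The last two equivalences show that $\xi_\circ\to\zeta_\circ$ is an equivalence. They identify both with the tangent bundle of $\X$ over $|\X|\simeq B\Gamma$. The first equivalence commutes with families of local diffeomorphisms in the variable $U$, so $F_\circ\simeq|h_\X|$ as presheaves on $\Op$. The next lemma therefore completes the proof of Theorem~\ref{thm:resolution}. It is a parametrized form of Haefliger's theorem \cite{Hae}.

\begin{lem}
The presheaf $|h_\X|$ satisfies the h-principle.
\end{lem}

\begin{proof}
We replace the stack by a sheaf of cocycles, as in \cite[\S4.1]{MW}. Fix an uncountable index set. Let $\mathcal H(E\to Q)$ be the set of locally finite open covers of $E$ with this index set, together with a $\Gamma$-cocycle which is \'etale on the fibers. This is an equivariant sheaf.

The map $\mathcal H(U)\to h_\X(U)$ is soft. Indeed, suppose that a map $Q\times U\to\X$ is presented by a cocycle over $O\times U$, where $O\supset A$ is open. Restrict the cocycle to $O'\times U$, where $A\subset O'\subset\overline{O'}\subset O$. Only countably many indices are in use. Using new indices, add local lifts to $\Gamma_0$ on a locally finite collection of open sets which cover $(Q\setminus O')\times U$ and which avoid $O''\times U$ for some open $O''\supset A$. Hence $|\mathcal H|\simeq|h_\X|$.

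By Theorem~\ref{thm:gromov} it remains to see that $\mathcal H$ is microflexible. Let $z_0(q,x)$ be a compact family of cocycles near $L$. Let $z(q,t,x)$ be a deformation of it over a neighborhood $O$ of $L'$. Choose $\rho:O\to[0,1]$ with compact support and equal to $1$ near $L'$. Cocycles pull back along arbitrary smooth maps. So $z(q,\rho(x)t,x)$ is a cocycle, and it glues with $z_0(q,x)$ outside the support of $\rho$. The result is \'etale in $x$ at $t=0$. This is an open condition, so it holds near $L$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:res} and Theorem~\ref{thm:resolution} give $|D_k^\F|\simeq|\Omega^{N-k}Th_N(\xi_\bullet)|$. Take $k=1$ and apply Lemma~\ref{lem:nerve}.
\end{proof}

\section{Comparison with the Thom spectrum}\label{sec:compare}

The comparison map is
\[
c_k:\ |D_k^\F|\simeq|\F|\otimes\Lambda\longrightarrow y\xi_\F\otimes\Lambda\simeq\Lambda(\xi_\F).
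\]
The functor $Th_N$ preserves realizations. So for any resolution $\eta_\bullet$, Corollary~\ref{cor:res} identifies $c_k$ with the canonical map $|\Omega^{N-k}Th_N(\eta_\bullet)|\to\Omega^{N-k}|Th_N(\eta_\bullet)|$. Recall that $\Omega^m$ commutes with the realization of a simplicial pointed space which is levelwise $(m-1)$-connected \cite[Theorem 12.3]{May}. It follows that $\Omega^\infty$ commutes with realizations of connective spectra.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We allow any resolution $\eta_\bullet$ in place of $\xi_\bullet$. Then
\[
B\Cob_d^\F\simeq|\Omega^{\infty-1}MT\eta_\bullet|\simeq|\Omega^{\infty-1}\tau_{\geq-1}MT\eta_\bullet|\simeq\Omega^{\infty-1}|\tau_{\geq-1}MT\eta_\bullet| ,
\]
and $c$ is $\Omega^{\infty-1}$ of the first map in the cofibration sequence $mt\to MT\to R$. This identifies the homotopy fiber. The map $c$ is an equivalence exactly when $\pi_imt\to\pi_iMT$ is bijective for all $i\geq-1$. Since $\pi_{-2}mt=0$, the long exact sequence shows that this holds exactly when $\pi_iR=0$ for all $i\geq-1$.
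\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Part (1) is immediate from the displayed description of $c_k$. The space $Th_N(\xi_p)$ is $(N-d-1)$-connected. So for $k\geq d$ the functor $\Omega^{N-k}$ commutes with the realization. Counterexamples for $k<d<N$ are given in \S\ref{sec:maps}.
\end{proof}

\begin{remark}\label{rem:forget}
Suppose that $\F\to\G$ is a weak equivalence on $\R^d$ and that $\G$ satisfies the h-principle. By naturality and Theorem~\ref{thm:range}(1), the map $c_k$ for $\F$ is equivalent to $|D_k^\F|\to|D_k^\G|$. This applies to the morphism $\F\to\tau\F$ of \cite{Ay}.
\end{remark}

\begin{remark}
The step of \cite[\S4]{Ay} which fails is the delooping $D_{k-1}^\F\simeq\Omega D_k^\F$. Its proof uses paths of morphisms which move the source and target germs. For rigid $\F$ the space of extensions of a germ can change its homotopy type along such a path.
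\end{remark}

A resolution gives a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{s,t}=\pi_s\big([p]\mapsto\pi_tMT\eta_p\big)\ \Longrightarrow\ \pi_{s+t}MT\F(d),\qquad t\geq-d .
\end{equation}
By Theorem~\ref{thm:stable}, the rows $t\geq-1$ alone form a spectral sequence converging to $\pi_{s+t+1}B\Cob_d^\F$. The other $d-1$ rows converge to $\pi_*R$. They come from a finite filtration of $R$ whose quotients are $H\Z$-modules. Morava $K$-theory vanishes on such modules, so part of \eqref{eq:ayala} survives for every sheaf.

\begin{cor}
For every $\F$, the map $mt\F(d)\to MT\F(d)$ is a $K(n)$-equivalence at all primes and all heights $1\leq n<\infty$.
\end{cor}

The criterion of Theorem~\ref{thm:stable} can often be verified as follows.

\begin{prop}\label{prop:criterion}
Let $P\mapsto\eta_P$ be a presheaf of rank $d$ bundles on Cartesian manifolds such that $\eta_\bullet$ is a resolution of $\F$. Suppose that, for every stalk, each homotopy fiber $\Phi$ of the map of base spaces of $\eta_\circ\to\xi_\F$ is nonempty and has $\widetilde H_j(\Phi;\Z)=0$ for $j\leq d-2$. Then $B\Cob_d^\F\to\Omega^{\infty-1}MT\F(d)$ is a weak equivalence.
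\end{prop}

\begin{proof}
The fiber of $MT\eta_\circ\to MT\F(d)$ is a homotopy colimit of spectra $\Sigma^{-d}\Sigma^\infty\Phi$, so it is $(-1)$-connective. Hence $\pi_tMT\eta_P\to\pi_tMT\F(d)$ is an isomorphism on stalks for $t\leq-2$. By (S2), the rows $t\leq-2$ of \eqref{eq:ss} are concentrated in $s=0$. So $\pi_iR=0$ for $i\geq-1$.
\end{proof}

\section{Locally constant maps and holomorphic maps}\label{sec:maps}

\subsection{Locally constant maps}

Let $lc_Y(W)=Y^{\pi_0W}$, with the product topology. Let $Y_p$ be the set of continuous maps $\Delta^p\to Y$, and let $\eta_p$ be the pullback of the universal bundle to $BO(d)\times Y_p$. Then $y\eta_p(V)\simeq Y_p^{\pi_0V}$. Since $\pi_0V$ is finite, $\eta_\bullet$ is a resolution of $lc_Y$. Theorem~\ref{thm:stable} gives \eqref{eq:lc}.

Now let $k<d<N$ and $Y=S^{d-k}$, and let $\G$ be the sheaf of all continuous maps to $Y$. By Remark~\ref{rem:forget}, $c_k$ is the map $|D_k^{lc_Y}|\to|D_k^\G|$. To a point $(W,f)$ of $D_k^\G$ assign the mod $2$ degree of $f$ on a regular level of $W\to\R^k$. This is a concordance invariant. It vanishes when $f$ is locally constant, and it is $1$ for the projection $\R^k\times S^{d-k}\to S^{d-k}$. So $c_k$ is not surjective on $\pi_0$. This completes the proof of Theorem~\ref{thm:range}.

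\subsection{Holomorphic maps}

Let $d\geq4$ be even and $Y=(\mathbb C^*)^{d-1}$. Consider the forgetful morphism from the sheaf of complex structures with a holomorphic map to $Y$ to the sheaf of almost complex structures with a continuous map to $Y$. It does not induce a surjection on $\pi_0B\Cob_d$.

To see this, evaluate the class of $\omega=\bigwedge_idz_i/z_i$ on the image of an object $M^{d-1}$. This is an invariant of the path component. It is nonzero for the standard torus $T^{d-1}\subset Y$, with a constant almost complex structure on $\R\times T^{d-1}$. For a holomorphic map it vanishes, because the pullback of $\omega$ is a holomorphic form of degree $d-1>d/2$.

\section{Flat connections and constant curvature}\label{sec:flat}

In this section all families of structures are smooth. For a Lie group $G$, let $G_P$ be the discrete group $C^\infty(P,G)$, and let $G_p=G_{\Delta^p}$. A stalk $G_\circ$ is a group of germs of smooth maps $(\R^n,0)\to G$.

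\subsection{Two lemmas}

\begin{lem}\label{lem:perfect}
Let $G$ be a connected Lie group. The homotopy fiber $\Phi$ of the evaluation map $BG_\circ\to BG$ is connected. If the Lie algebra $\mathfrak g$ is perfect, then $H_1(\Phi;\Z)=0$.
\end{lem}

\begin{proof}
The fiber is $G\hq G_\circ$. It is connected, and its fundamental group is $\widetilde G_\circ$, where $\widetilde G$ is the universal cover. The span of the subspaces $(Ad_g-1)\mathfrak g$ contains $[\mathfrak g,\mathfrak g]$. So if $\mathfrak g$ is perfect, there are $g_1,\dots,g_m\in\widetilde G$ for which
\[
\widetilde G^m\to\widetilde G,\qquad(x_1,\dots,x_m)\mapsto[g_1,x_1]\cdots[g_m,x_m],
\]
is a submersion at the identity. A local section writes every germ with value near the identity as a product of commutators. Such germs generate $\widetilde G_\circ$, since $\widetilde G$ is connected.
\end{proof}

The second lemma rests on Bott's vanishing argument \cite{Bot}. Let $Y$ be a connected space, and let $\G$ be the sheaf of orientations together with a continuous map to $Y$.

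\begin{lem}\label{lem:bott}
Let $\F\to\G$ be a morphism and let $0\neq u\in H^{2j}(BSO(d)\times Y;\R)$. Suppose that on the total space of every $\F$-family, $u$ pulls back to a Chern--Weil class of a bundle which has a flat connection along the fibers. If $j\leq d-2<2j$, then $B\Cob^\F_d\to B\Cob_d^\G$ is not surjective on $\pi_q$, where $q=2j-d+1$.
\end{lem}

\begin{proof}
We have $0\leq q<j$. By Lemma~\ref{lem:nerve} and (S1), an element of $\pi_q$ is represented by a family $E\to S^q$. A regular level $M$ of $x_1:E\to\R$ is a closed oriented manifold of dimension $2j$. By the Pontryagin--Thom construction, the assignment $E\mapsto[M]$ is, up to sign, the Hurewicz map followed by the Thom isomorphism,
\[
\pi_{q-1}(MTSO(d)\wedge Y_+)\longrightarrow H_{2j}(BSO(d)\times Y;\Z).
\]
This is a rational isomorphism, so some $\G$-family has $\langle u,[M]\rangle\neq0$.

For an $\F$-family, extend the fiberwise flat connection to a connection over $E$. Its curvature lies in the ideal generated by $1$-forms pulled back from $S^q$. A polynomial of degree $j>q$ in the curvature therefore vanishes, and $\langle u,[M]\rangle=0$.
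\end{proof}

For $d\geq4$, the largest even $j\leq d-2$ satisfies $d-2<2j$.

\subsection{Flat connections}

Let $G$ be compact and connected. Model $BG$ by a union of quotients of Stiefel manifolds. A map to $BG$ is smooth if it is locally a smooth map to one of them. A $flat_G$-structure on $E\to P$ consists of an orientation of $T^vE$, a smooth map $E\to BG$, and a flat connection along the fibers on the induced principal bundle.

\begin{lem}\label{lem:flatres}
Let $\eta_P$ be the pullback of the universal bundle to $BSO(d)\times BG_P$. Then $\eta_\bullet$ is a resolution of $flat_G$.
\end{lem}

\begin{proof}
The orientations split off on both sides, and we omit them. Let $\mathcal A(V)(P)$ be the groupoid of principal $G$-bundles over $P\times V$ with a flat connection along $V$. The map $flat_G(V)\to\mathcal A(V)$ is soft, since a classifying map given near a closed set extends.

Let $\mathcal A_{p,q}(V)$ be the groupoid of principal $G$-bundles over $\Delta^p\times\Delta^q\times V$ with a flat connection along $\Delta^q\times V$. Families of local diffeomorphisms parametrized by $\Delta^q$ act on it. Taking parallel sections over the sets $\Delta^p\times O$ identifies it with the groupoid of principal $G_p$-coverings of $\Delta^q\times V$. So its realization in $q$ is the presheaf $V\mapsto Map(V,BG_p)$, and the pullback $\mathcal A_{q,0}(V)\to\mathcal A_{q,q}(V)$ is an equivalence.

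Restriction to the diagonal of $\Delta^q\times\Delta^q$ is a functor $\mathcal A_{q,q}(V)\to\mathcal A(V)(\Delta^q)=\mathcal A_{q,0}(V)$. It is left inverse to this pullback, so it is an equivalence. It is simplicial and commutes with the action of $\Op$. Hence $|Map(-,BG_\bullet)|\simeq|\mathcal A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Restriction to $0\in\R^d$ identifies $\mathcal A(\R^d)$ with the stack of $G$-bundles. So forgetting the connection is a weak equivalence on $\R^d$, and the map of the theorem is $c$. If $d\leq2$, or if $d=3$ and $G$ is semisimple, it is a weak equivalence by Lemma~\ref{lem:flatres}, Lemma~\ref{lem:perfect} and Proposition~\ref{prop:criterion}.

In the other cases we apply Lemma~\ref{lem:bott} with $Y=BG$. Recall that $H^*(BG;\R)$ is the ring of invariant polynomials on $\mathfrak g$. If $d=3$ and $G$ is not semisimple, take $j=1$ and a nonzero invariant linear form. If $d\geq4$, take the largest even $j\leq d-2$ and the power $j/2$ of an invariant positive definite quadratic form.

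Finally let $G$ be a torus. Each $G_p$ is abelian, so
\[
\pi_tMT\eta_p\otimes\Q=\bigoplus_{i+j=t+d}H_i(BSO(d);\Q)\otimes\textstyle\bigwedge^j(G_p\otimes\Q).
\]
The simplicial vector space $G_\bullet\otimes\Q$ has homotopy only in degree $1$, where it is $\pi_1G\otimes\Q$. Its $j$th exterior power therefore has homotopy only in degree $j$, where it is $Sym^j(\pi_1G\otimes\Q)\cong H_{2j}(BG;\Q)$. Counting dimensions shows that \eqref{eq:ss} collapses rationally. The spectral sequence of the rows $t\geq-1$ injects into it at $E^2$, so it collapses too. The summand indexed by $(i,j)$ contributes to $\pi_q$ for $q=i+2j-d+1$. It lies in a row $t\geq-1$ exactly when $j\leq q$.
\end{proof}

\subsection{Metrics of constant curvature}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let $\mathbb M=G/SO(d)$ be the simply connected space form of curvature $\kappa$, where $G$ is its connected group of orientation-preserving isometries. Developing maps identify $met_\kappa(\R^d)$ with the quotient of $h_{\mathbb M}(\R^d)$ by the free action of $G$. The space $|h_{\mathbb M}(\R^d)|$ is equivalent to the orthonormal frame bundle of $\mathbb M$, which is two copies of $G$. So forgetting the metric is a weak equivalence on $\R^d$, and the map of the theorem is $c$.

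We compute the stalks of the canonical resolution from Lemma~\ref{lem:stack}. By normal coordinates, a germ of a family of metrics of curvature $\kappa$ is isomorphic to a germ of the constant family $\mathbb M$. A germ of a family of orientation-preserving local isometries of $\mathbb M$ comes from a unique element of $G_\circ$. So $\X$ is the quotient stack of $\mathbb M$ by the discrete group $G_\circ$, acting through evaluation. The map of base spaces of $\xi_\circ\to\xi_\F$ is thus
\[
\mathbb M\hq G_\circ\longrightarrow\mathbb M\hq G=BSO(d).
\]
Its homotopy fiber is the space $\Phi$ of Lemma~\ref{lem:perfect}. For $d=3$ the Lie algebra of $G$ is $\mathfrak{so}(4)$, $\mathfrak{so}(3)\ltimes\R^3$ or $\mathfrak{so}(3,1)$, and each of these is perfect. So Proposition~\ref{prop:criterion} applies for $d\leq3$.

Let $d\geq4$. The standard representation of $G$ on $\R^{d+1}$ gives $T^vE\oplus\R$ a flat connection along the fibers of any $met_\kappa$-family. Take the largest even $j\leq d-2$. The class $u=p_1^{j/2}\in H^{2j}(BSO(d);\R)$ is nonzero, and Lemma~\ref{lem:bott} with $Y$ a point shows that $c$ is not a weak equivalence.
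\end{proof}

\end{document}
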